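\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\e}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Proofs for the Longest Paths and the Diameter \\ of Random Apollonian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Random Apollonian Network (RAN) is grown from a triangle by repeatedly placing a new vertex in a uniformly random bounded face and connecting it to the three corners. Ebrahimzadeh, Farczadi, Gao, Mehrabian, Sato, Wormald and Zung proved that the longest path in a RAN on $n$ vertices typically has length $o(n)$. We derive this, with almost sure convergence, by taking the expectation of a single recursive inequality. A short induction on the same inequality gives the bound $o(n^{0.9998})$. We also give a short, self-contained proof of their theorem that the diameter is asymptotic to $c\log n$, where $c\approx1.668$.
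\end{abstract}

\section{Introduction}

Random Apollonian Networks were proposed by Zhou, Yan and Wang~\cite{ZYW} as planar models for real world networks with power law degrees. To \emph{subdivide} a triangular face is to put a new vertex in its interior, adjacent to its three corners. Beginning with one triangle, subdivide again and again a face picked uniformly at random; here and below, faces are bounded. This gives plane graphs $G_1\subset G_3\subset G_5\subset\cdots$, where $G_m$ has $m$ faces and $n=(m+5)/2$ vertices. The graph $G_m$ is a \emph{Random Apollonian Network (RAN)}.

Frieze and Tsourakakis~\cite{FT} conjectured that a typical RAN contains a path of linear length. This was disproved by Ebrahimzadeh et al.~\cite{E}. Their proof combines a theorem on the saturation level of random ternary trees, estimates showing that many triangles split in a balanced way, and an induction over a growing number of scales. Cooper and Frieze~\cite{CF} built on that result to obtain the bound $n\exp(-\log^a n)$ for each $a<2/3$. Collevecchio, Mehrabian and Wormald~\cite{CMW} obtained $n^{1-4\times10^{-8}}$ by a different argument, the simplest earlier one that we know of. It couples the network to a tree of Dirichlet masses, controls a reweighting of these masses along all branches, and returns to vertex counts through Chernoff bounds for products of beta variables and for binomials.

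We fix some notation before giving the results. The index $m$ is always odd, and logarithms are natural. We write $\cL(G)$ for the largest number of vertices on a path in $G$, and $\cL_m=\cL(G_m)$. ``Almost surely'' (a.s.) refers to the whole sequence $(G_m)$. Thus each a.s.\ statement below implies the corresponding statement with probability tending to one, which is the form proved in~\cite{E}.

Our main purpose is a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
A.s.\ $\cL_m=o(m)$.
\end{theorem}

The proof uses no tail estimates and no induction. The graph $G_9$ has nine faces and only seven vertices, so every path avoids the interior of one of these faces. Hence the upper limit of the rescaled longest path is at most a rescaled sum of nine independent copies of itself, less the smallest copy. The full sum already has the same mean as the left side, so the smallest copy must vanish.

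The same observation about $G_9$ gives a polynomial bound, with a better exponent than that of~\cite{CMW}.

\begin{theorem}\label{thm:power}
We have $\e{\cL_m}=O(m^{4800/4801})$, and a.s.\ $\cL_m=o(m^{0.9998})$.
\end{theorem}

The lower bounds in~\cite{E}, among them $\e{\cL_m}=\Omega(m^{0.88})$, have short proofs already, and we do not revisit them.

The other asymptotic result of~\cite{E} concerns the diameter. Its proof there places a multitype tree between two families of truncated trees and applies a theorem of Broutin and Devroye~\cite{BD} to each. The constant was found independently by Cooper, Frieze and Uehara~\cite{CFU}, through approximate recurrences and coefficient asymptotics, and by Kolossv\'ary, Komj\'athy and V\'ag\'o~\cite{KKV}, through a coding of the vertices and a constrained large deviation problem. We obtain it from one exact first moment formula.

\begin{theorem}\label{thm:diam}
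Let
$$h(x)=\frac{12x^3}{1-2x}-\frac{6x^3}{1-x}=\frac{6x^3}{(1-x)(1-2x)}\:.$$
The equation $x(x-1)h'(x)=h(x)\log h(x)$ has exactly one root $\hat x$ in $(0.1,0.2)$, and a.s.
$$\frac{\diam(G_m)}{\log n}\longrightarrow c=\frac{1-\hat x^{-1}}{\log h(\hat x)}\approx1.668\:.$$
\end{theorem}

Several ingredients come from earlier work. The count of seven vertices against nine triangles is from~\cite[Lemma~3.1]{E}. Applying such a count to the faces present at a given step, and restricting a path by skipping vertices, appear in~\cite[Lemma~1]{CF}. The continuous time embedding goes back to Athreya and Karlin~\cite{AK} and is used for the diameter in~\cite{E}. Comparing means in a recursion is a familiar device for branching processes; see~\cite{AB} for a survey of such recursions. Using a high moment to pay for a union bound, as we do for Theorem~\ref{thm:power}, is an idea from~\cite{CMW}. For the diameter, the three kinds of triangles and the function $h$ are from~\cite{E}, a similar product formula and change of measure occur in~\cite{CFU}, and the probabilistic argument is the classical one of Hammersley~\cite{H}, Kingman~\cite{K} and Biggins~\cite{B} for first birth times. All these steps are carried out below, and we assume only textbook probability.

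Section~\ref{sec:prelim} sets up the continuous time process. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Sections~\ref{sec:power} and~\ref{sec:diam}, which are not needed for it, contain the proofs of Theorems~\ref{thm:power} and~\ref{thm:diam}.

\section{Preliminaries}\label{sec:prelim}

Let each face, once born, live for an independent exponential time of rate $1$ and then be subdivided. The initial triangle is born at time $0$. Write $G(t)$ for the network at time $t$, and $t_m$ for the first time it has $m$ faces. Since exponential variables are memoryless, we may take $G_m=G(t_m)$, and the gaps $t_{m+2}-t_m$ are independent exponentials, the one indexed by $m$ having rate $m$.

Memorylessness also gives the \emph{branching property}. Fix $m$, and let $G^i(t)$ be the part of $G(t_m+t)$ on and inside the $i$th face of $G_m$. Then $G^1(\cdot),\dots,G^m(\cdot)$ are independent copies of the process $G(\cdot)$, and they are independent of $t_m$.

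\begin{lemma}\label{lem:time}
We have $\e{e^{-2t_m}}=1/m$. Moreover, $me^{-2t_m}$ converges a.s.\ to a strictly positive random variable $W$ with $\e{W}\le1$.
\end{lemma}

\begin{proof}
By independence of the gaps, $\e{e^{-2t_m}}=\frac13\cdot\frac35\cdots\frac{m-2}{m}=\frac1m$. The gaps have summable variances, so $t_m-\e{t_m}$ converges a.s. Also $\e{t_m}=1+\frac13+\dots+\frac1{m-2}$ differs from $\frac12\log m$ by a convergent sequence. Hence $t_m-\frac12\log m$ a.s.\ has a finite limit, so $W$ exists and is positive. Fatou's lemma gives $\e{W}\le1$.
\end{proof}

\section{Upper bound for a longest path}\label{sec:upper}

We need one deterministic fact.

\begin{lemma}\label{lem:nine}
Let $m\ge9$, and let $H_1,\dots,H_9$ be the parts of $G_m$ on and inside the nine faces of $G_9$. Then
$$\cL(G_m)\le 7+\max_{1\le j\le9}\ \sum_{i\ne j}\cL(H_i)\:.$$
\end{lemma}

\begin{proof}
Let $P$ be a path in $G_m$. Deleting the seven vertices of $G_9$ cuts $P$ into at most eight pieces, each strictly inside one face of $G_9$. So $P$ has no vertex strictly inside some face, say the $j$th. For each $i$, the vertices of $P$ in $H_i$, taken in their order along $P$, form a path in $H_i$: indeed $P$ can leave and re-enter $H_i$ only at its three corners, which are pairwise adjacent. Thus $P$ has at most $\cL(H_i)$ vertices in $H_i$, and we sum over $i\neq j$.
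\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
$$\Lambda=\limsup_{t\to\infty}e^{-2t}\cL(G(t))=\limsup_{m\to\infty}e^{-2t_m}\cL_m=W\limsup_{m\to\infty}\frac{\cL_m}{m}\:.$$
The two upper limits on the left agree because $G(t)=G_m$ on $[t_m,t_{m+2})$. We have $0\le\Lambda\le W$, so $\e{\Lambda}$ is finite. As $W>0$, it suffices to show that $\Lambda=0$ a.s.

Let $\Lambda_1,\dots,\Lambda_9$ be defined like $\Lambda$ for the processes $G^1(\cdot),\dots,G^9(\cdot)$ in the faces of $G_9$. By the branching property they are independent copies of $\Lambda$, independent of $t_9$. Apply Lemma~\ref{lem:nine} to $G(t_9+t)$, multiply by $e^{-2(t_9+t)}$ and let $t\to\infty$. This gives
$$\Lambda\le e^{-2t_9}\max_j\sum_{i\neq j}\Lambda_i=e^{-2t_9}\Big(\Lambda_1+\dots+\Lambda_9-\min_i\Lambda_i\Big)\:.$$
Since $\e{e^{-2t_9}}=1/9$, taking expectations yields
$$\e{\Lambda}\le\e{\Lambda}-\frac19\,\e{\min_i\Lambda_i}\:.$$
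Hence $\min_i\Lambda_i=0$ a.s., and so $\p{\Lambda>0}^9=\p{\min_i\Lambda_i>0}=0$.
\end{proof}

\section{A polynomial upper bound}\label{sec:power}

Here we work in discrete time and use only Lemma~\ref{lem:nine}. Put
$$q=1600,\qquad p=q+\tfrac13,\qquad\delta=\frac qp=\frac{4800}{4801}\:.$$
For $m\ge9$, let $m_i$ be the number of faces of $H_i$, so that $m_1+\dots+m_9=m$. A uniform face can be chosen by selecting $i$ with probability $m_i/m$ and then a uniform face of $H_i$. The second choice has no effect on the counts. Consequently, given $(m_1,\dots,m_9)$, each $H_i$ is distributed as $G_{m_i}$.

\begin{lemma}\label{lem:urn}
For all $m\ge9$ and $1\le j\le9$ we have $\e{(m-m_j)^q}\le m^q/20$.
\end{lemma}

\begin{proof}
Let $Y_m=m-m_j$. Then $Y_9=8$, and in the next step $Y_m$ grows by $2$ with probability $Y_m/m$ and is otherwise unchanged. The polynomial $f(y)=y(y+2)\cdots(y+2q-2)$ satisfies $f(y+2)=(1+2q/y)f(y)$. Therefore $\e{f(Y_{m+2})}=(1+2q/m)\,\e{f(Y_m)}$, and $\e{f(Y_m)}/f(m)$ does not depend on $m$. Using $Y_m\le m$ and $f(9)^2\ge f(8)f(10)$, we get
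\[
\e{\left(\frac{Y_m}{m}\right)^q}\le\frac{\e{f(Y_m)}}{f(m)}=\frac{f(8)}{f(9)}\le\sqrt{\frac{f(8)}{f(10)}}=\frac1{\sqrt{401}}<\frac1{20}\:.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $C=7/(1-0.9^{1/p})$. We show by induction that the $L^p$ norm of $\cL_m$ satisfies $\|\cL_m\|_p\le Cm^\delta$. For $m\le7$ this holds because $\cL_m\le6$.

Let $m\ge9$, and put $A_j=\sum_{i\ne j}\cL(H_i)$. Minkowski's inequality, the induction hypothesis and the concavity of $y\mapsto y^\delta$ give
$$\e{A_j^p\mid m_1,\dots,m_9}\le\Big(C\sum_{i\ne j}m_i^\delta\Big)^p\le\Big(C\,8^{1-\delta}(m-m_j)^\delta\Big)^p=2C^p(m-m_j)^q\:.$$
By Lemma~\ref{lem:urn}, $\e{\max_jA_j^p}\le\sum_j\e{A_j^p}\le0.9\,C^pm^q$. Lemma~\ref{lem:nine} now shows that
$$\|\cL_m\|_p\le7+0.9^{1/p}Cm^\delta\le Cm^\delta\:,$$
which completes the induction. In particular $\e{\cL_m}\le Cm^\delta$.

Since $\delta<0.9998$, the sum of $\cL_m/m^{0.9998}$ over $m=3,9,27,\dots$ has finite mean, so its terms a.s.\ tend to zero. As $\cL_m$ is nondecreasing, the same holds along all odd $m$.
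\end{proof}

\section{Diameter}\label{sec:diam}

We begin by rewriting the constant. For $\lambda>1$ let
$$g(\lambda)=\log\frac{(\lambda-1)\lambda(\lambda+1)}{6}\:,\qquad x=\frac1{1+\lambda}\:.$$
Then $h(x)=e^{-g(\lambda)}$ and $g'(\lambda)=x^2h'(x)/h(x)$. So the equation in Theorem~\ref{thm:diam} becomes $\lambda g'(\lambda)=g(\lambda)$, with $4<\lambda<9$. The function $\lambda g'-g$ has derivative $\lambda g''<0$. Its values at $4$ and $9$ are $\frac{47}{15}-\log10>0$ and $\frac{121}{40}-\log120<0$. Hence it has a unique root $\theta=\hat x^{-1}-1\approx5.137$, and
\begin{equation}\label{eq:gamma}
\gamma:=\frac1c=\frac{g(\theta)}{\theta}=g'(\theta)=\frac1{\theta-1}+\frac1\theta+\frac1{\theta+1}\:.
\end{equation}

Let $\tau(v)$ be the distance from a vertex $v$ to the nearest corner of the initial triangle. A new vertex has pairwise adjacent neighbours, so it creates no shortcut, and $\tau(v)$ never changes. The \emph{radius} $R(t)$ is the maximum of $\tau$ over $G(t)$. It is nondecreasing in $t$.

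\begin{lemma}\label{lem:radius}
\begin{itemize}
\item[(a)] A.s.\ $\limsup_{t\to\infty}R(t)/t\le c$.
\item[(b)] For each $c'\in(0,c)$, with positive probability $\liminf_{t\to\infty}R(t)/t\ge c'$.
\end{itemize}
\end{lemma}

Let us see first how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Since $\diam(G(t))\le2R(t)+1$, part~(a) shows that a.s.\ $\limsup\diam(G(t))/t\le2c$.

For the lower bound, fix $c'\in(0,c)$ and $m$. Let $R_i(t)$ be the radius of $G^i(t)$, measured from the corners of the $i$th face of $G_m$. For $i\ne j$, a path between vertices strictly inside faces $i$ and $j$ must reach a corner of each, and the edges it uses strictly inside the two faces are distinct. So, as soon as both faces have been subdivided,
$$\diam(G(t_m+t))\ge R_i(t)+R_j(t)\:.$$
By the branching property and part~(b), the $m$ events $\{\liminf R_i(t)/t\ge c'\}$ are independent and have the same positive probability, which does not depend on $m$. The probability that at least two of them occur tends to $1$ as $m\to\infty$. Thus a.s.\ $\liminf\diam(G(t))/t\ge2c'$.

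Letting $c'\uparrow c$, we find that a.s.\ $\diam(G(t))\sim2ct$. Finally, $t_m\sim\frac12\log m\sim\frac12\log n$ by Lemma~\ref{lem:time}.
\end{proof}

It remains to prove Lemma~\ref{lem:radius}. The triangles that ever appear as faces form an infinite ternary tree, in which the children of a triangle are the three faces created by subdividing it. This tree is deterministic. The birth time $b(\triangle)$ of a triangle $\triangle$ is the sum of the independent lifetimes of its proper ancestors.

Define the \emph{level} of a triangle as the sum of $\tau$ over its corners. These three values differ by at most one. So if the level is $3a+r$ with $r\in\{0,1,2\}$, then $r$ corners have $\tau=a+1$ and the other $3-r$ have $\tau=a$. The vertex inserted in the triangle has $\tau=a+1$, and each child is obtained by substituting it for one corner. Therefore
\begin{equation}\label{eq:rule}
\text{$r$ children have level $3a+r$, and $3-r$ children have level $3a+r+1$.}
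\end{equation}
We say that the triangles of level $3k$ form \emph{generation} $k$. By~\eqref{eq:rule}, each line of descent meets this generation at most once, and does so before reaching any higher level. Also, the levels below a member of generation $k$ are those below the root, shifted by $3k$.

Let $Z_k(t)$ count the triangles of generation $k$ born by time $t$. The corners of such a triangle have $\tau=k$, while any vertex with $\tau>k$ was inserted in a triangle of level at least $3k$. Hence
\begin{equation}\label{eq:RZ}
Z_k(t)>0\ \Longrightarrow\ R(t)\ge k\:,\qquad\qquad Z_k(t)=0\ \Longrightarrow\ R(t)\le k\:.
\end{equation}

\begin{lemma}\label{lem:mean}
For $k\geq1$, let $S_k$ be a sum of $3k$ independent exponential variables, with $k$ of each of the rates $\theta-1$, $\theta$ and $\theta+1$. Then $\e{S_k}=\gamma k$, and for $t\geq0$,
$$\e{Z_k(t)}=\e{e^{\theta(S_k-\gamma k)}\,\mathbf 1_{\{S_k\le t\}}}\:.$$
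\end{lemma}

\begin{proof}
The value of $\e{S_k}$ is given by~\eqref{eq:gamma}. Let $\lambda>1$ and $x=1/(1+\lambda)$. A triangle at depth $d$ in the tree has $\e{e^{-\lambda b(\triangle)}}=x^d$. By~\eqref{eq:rule}, a descent from one generation to the next consists of a step to a higher level (3 choices), any number of steps at that level (1 choice each), a step to a higher level (2 choices), any number of steps at that level (2 choices each), and a last step (1 choice). Summing over generation $k$ therefore gives
$$\e{\sum_{\triangle}e^{-\lambda b(\triangle)}}=\left(3x\cdot\frac1{1-x}\cdot2x\cdot\frac1{1-2x}\cdot x\right)^k=h(x)^k=e^{-kg(\lambda)}\:.$$
Let $\mu_k$ be the measure on $[0,\infty)$ with $\mu_k([0,t])=\e{Z_k(t)}$. The last display says that $\int e^{-\lambda y}\mu_k(\mathrm dy)=e^{-kg(\lambda)}$. Since $g(\theta)=\theta\gamma$, for every $s\ge0$ we have
$$\int e^{-sy}\,e^{-\theta(y-\gamma k)}\mu_k(\mathrm dy)=e^{-k(g(\theta+s)-g(\theta))}=\e{e^{-sS_k}}\:.$$
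By uniqueness of Laplace transforms, $e^{-\theta(y-\gamma k)}\mu_k(\mathrm dy)$ is the law of $S_k$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
(a) Let $0<\beta<\gamma$. Lemma~\ref{lem:mean} gives $\e{Z_k(\beta k)}\le e^{-\theta(\gamma-\beta)k}$, which is summable in $k$. So a.s., for all large $k$, we have $Z_k(\beta k)=0$, and then $R(\beta k)\le k$ by~\eqref{eq:RZ}. As $R$ is nondecreasing, $\limsup R(t)/t\le1/\beta$. Now let $\beta\uparrow\gamma$.

(b) Let $\beta=1/c'>\gamma$. By Lemma~\ref{lem:mean},
$$\e{Z_k(\beta k)}\ge e^{\theta\sqrt k}\:\p{\gamma k+\sqrt k\le S_k\le\beta k}\:.$$
The probability on the right has a positive limit, by the central limit theorem. We may thus fix $k$ with $\e{Z_k(\beta k)}>1$.

Declare the root \emph{fast}. Inductively, a triangle of generation $(j+1)k$ is fast if its ancestor in generation $jk$ is fast and their birth times differ by at most $\beta k$. The offspring counts of different fast triangles depend on disjoint sets of lifetimes, so the fast triangles form a Galton--Watson process whose offspring law is that of $Z_k(\beta k)$. This process is supercritical and survives with positive probability. When it survives, $Z_{jk}(\beta jk)>0$ for every $j$, and hence $R(\beta jk)\ge jk$ by~\eqref{eq:RZ}. Monotonicity of $R$ gives $\liminf R(t)/t\ge1/\beta=c'$.
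\end{proof}

\end{document}
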